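# Monoidal derived equivalences are controlled by the unit object

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yu proved that a monoidal derived equivalence between tensor categories sends simple objects to shifts of simple objects, and induces a tensor equivalence, provided that every block satisfies one of three conditions. We give a short proof. It rests on one criterion: the conclusion holds exactly when the unit object never occurs in a nonzero cohomological degree in the image of a simple object. It follows that a hypothesis is needed only on the principal block, where Yu's third condition is a special case of the first.

## 1. Introduction

We use the conventions of [Yu]. A *tensor category* over an algebraically closed field $k$ is an essentially small $k$-linear abelian rigid monoidal category with bilinear tensor product, objects of finite length, and $\operatorname{End}(\mathbf 1)=k$. Hom spaces need not be finite-dimensional. A *tensor subcategory* is a full additive subcategory closed under subquotients, tensor products and duals.

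Throughout, $\mathcal C$ and $\mathcal D$ are tensor categories and
$$F:D^b(\mathcal C)\longrightarrow D^b(\mathcal D)$$
is a $k$-linear monoidal triangulated equivalence. It is *simple-shifted* if it sends each simple object of $\mathcal C$ to a shift of a simple object of $\mathcal D$.

### Previous results

Xu and Zheng [XZ] proved that $\mathcal C$ and $\mathcal D$ are tensor equivalent when they have finitely many simple objects. Tan [T, Theorem A] proved this for semisimple categories. The best result known to us contains both.

**Theorem 1** (Yu [Yu, Theorems 1.1 and 4.8]). *Suppose that each block $\mathcal C^\gamma$ of $\mathcal C$ satisfies at least one of the following conditions.*

- *(i) For every simple $S\in\mathcal C^\gamma$, either $S\otimes S^*$ or $S^*\otimes S$ lies in a tensor subcategory of $\mathcal C$ with finitely many simple objects.*
- *(ii) Every simple $S\in\mathcal C^\gamma$ satisfies $S\cong S^*$.*
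- *(iii) There is a simple $S^\gamma\in\mathcal C^\gamma$ such that every simple $S\in \mathcal C^\gamma$ has the form $L_S\otimes S^\gamma\otimes R_S$, where $L_S,R_S$ are invertible and $F(L_S\otimes R_S)$ has cohomology only in degree $0$.*

*Then $F$ is simple-shifted, and $\mathcal C$ is tensor equivalent to $\mathcal D$.*

### What is new

We deduce Theorem 1 from the following two results. A simple object *occurs* in an object if it is a composition factor of it. The *principal block* $\mathcal C^{\mathrm{pr}}$ is the block containing $\mathbf 1$.

**Theorem 2.** *The equivalence $F$ is simple-shifted if and only if*

> **(U)** *for every simple $S\in\mathcal C$ and every $n\neq0$, the unit $\mathbf 1$ does not occur in $H^n(FS)$.*

*In that case $G(X)=\bigoplus_n H^n(FX)$ defines a tensor equivalence $G:\mathcal C\to\mathcal D$.*

**Theorem 3.** *Condition (U) holds in each of the following cases.*

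- *(a) For every simple $S\in\mathcal C^{\mathrm{pr}}$ there is $P\in\{S\otimes S^*,\,S^*\otimes S\}$ such that only finitely many simple objects of $\mathcal C^{\mathrm{pr}}$ occur in the family $(P^{\otimes m})_{m\geq1}$.*
- *(b) Every simple $S\in\mathcal C^{\mathrm{pr}}$ satisfies $S\cong S^*$.*

**Proof of Theorem 1.** We use the hypothesis only for $\mathcal C^\gamma=\mathcal C^{\mathrm{pr}}$. Condition (i) implies (a), and (ii) is (b). Under (iii), taking $S=\mathbf 1$ shows that $S^\gamma$ is invertible. Then every simple $S\in\mathcal C^{\mathrm{pr}}$ is invertible, so $S\otimes S^*\cong\mathbf 1$ and (a) holds. Now apply Theorems 3 and 2. ∎

### Comparison and credit

The only earlier proof we know is Yu's. It proves that simple objects correspond to shifted simple objects by three separate arguments, one for each condition [Yu, Theorems 4.4 and 4.8]. To obtain the tensor equivalence, it establishes a bijection on simple objects, proves Ext-vanishing by means of an external semiorthogonality theorem for admissible subcategories, and assembles the equivalence from its components [Yu, §3].

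Our proof follows a single composition factor. It has no case-by-case simplicity arguments, no analysis of Ext groups between simple objects, and no semiorthogonality theorem. Condition (iii) needs only the two sentences above. Both conclusions come from one direct sum decomposition, which is produced by the cycles of a complex.

Three ideas come from earlier work. Using tensor powers to force a bounded degree to vanish comes from [XZ]; see also [Yu, Lemma 4.3]. Using top and bottom cohomology in the self-dual case is adapted from [Yu, Theorem 4.8]. The decomposition by shifts appears in [T] and [Yu, §3], where it is obtained differently. No result of these three papers is used below.

## 2. Setup

We use basic facts on $t$-structures, together with the following standard facts.

**Tensor categories.** The tensor product is biexact, duality is exact, and $\mathbf 1$ is simple [EGNO, 4.2.1, 4.2.9, 4.3.8]. The proofs do not use finite-dimensionality of Hom spaces. For $U\neq0$, coevaluation and evaluation are nonzero, so they give
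$$\mathbf 1\hookrightarrow U\otimes U^*,\qquad U^*\otimes U\twoheadrightarrow\mathbf 1 .$$

**Serre quotients.** For a Serre subcategory $\mathcal N$ of an abelian category $\mathcal A$, the quotient functor $\mathcal A\to\mathcal A/\mathcal N$ is exact and kills precisely the objects of $\mathcal N$ [Ga, III.1].

**Künneth formula.** Since $\otimes$ is biexact, tensoring cycles gives a natural isomorphism
$$\bigoplus_{p+q=n}H^p(K)\otimes H^q(L)\xrightarrow{\ \sim\ }H^n(K\otimes L) \tag{1}$$
for bounded complexes $K,L$ (see also [B, Theorem 4.1]). It is associative and unital, because it is so on cycles. Thus cohomology is a monoidal functor to graded objects. In particular, **$G$ is always a $k$-linear monoidal functor.** Monoidal functors preserve duals, so also
$$H^{-n}(F(X^*))\cong H^n(FX)^*\qquad(X\in\mathcal C). \tag{2}$$

From now on we use $F$ to identify the two derived categories with one monoidal triangulated category $\mathcal T$. It has two bounded $t$-structures, with hearts $\mathcal C,\mathcal D$ and cohomology functors $H^n_{\mathcal C},H^n_{\mathcal D}$. Both hearts contain $\mathbf 1$ and are closed under $\otimes$, and both cohomology functors satisfy (1). The object $H^n(FX)$ is now written $H^n_{\mathcal D}(X)$.

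The long exact sequence gives:

> **(E)** A simple object that occurs in $H^n_{\mathcal D}(X)$, with $X\in\mathcal C$, occurs in $H^n_{\mathcal D}(S)$ for some composition factor $S$ of $X$.

## 3. Proof of Theorem 2

Suppose $F$ is simple-shifted and $\mathbf 1$ occurs in $H^n_{\mathcal D}(S)$ for a simple $S\in\mathcal C$. Then $S\cong\mathbf 1[-n]$. Since $S$ and $\mathbf 1$ both lie in $\mathcal C$, we get $n=0$.

Conversely, assume (U). By (E), it holds for all objects of $\mathcal C$. Put
$$\mathcal C_n=\mathcal C\cap\mathcal D[-n].$$
We will show that $\mathcal C=\bigoplus_n\mathcal C_n$ and $\mathcal D=\bigoplus_n\mathcal C_n[n]$.

**Step 1. Different degrees have no common composition factor.** Suppose a simple $U\in\mathcal D$ occurs in both $H^m_{\mathcal D}(X)$ and $H^n_{\mathcal D}(Y)$, where $X,Y\in\mathcal C$. By (1) and (2), $U\otimes U^*$ is a subquotient of $H_{\mathcal D}^{m-n}(X\otimes Y^*)$. It contains $\mathbf 1$, so $m=n$ by (U).

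**Step 2. Exact functors on $\mathcal C$.** Let $\mathcal N_n\subset\mathcal D$ be the Serre subcategory generated by all $H^m_{\mathcal D}(Y)$ with $Y\in\mathcal C$ and $m\ne n$. Consider the cohomological functor
$$h_n:\ \mathcal T\xrightarrow{\ H^n_{\mathcal D}\ }\mathcal D\longrightarrow\mathcal D/\mathcal N_n .$$
By construction it kills $\mathcal C[i]$ for every $i\neq0$. Hence it is exact on $\mathcal C$, and it kills every $K$ with $H^0_{\mathcal C}(K)=0$. It therefore inverts the truncation maps $K\leftarrow\tau_{\mathcal C}^{\le0}K\to H^0_{\mathcal C}(K)$, which gives a natural isomorphism
$$h_n\cong h_n\circ H^0_{\mathcal C}. \tag{3}$$

For $X\in\mathcal C$, Step 1 says that no composition factor of $H^n_{\mathcal D}(X)$ lies in $\mathcal N_n$. So
$$h_n(X)=0\iff H^n_{\mathcal D}(X)=0\qquad(X\in\mathcal C). \tag{4}$$
Thus $\mathcal C_n$ is the common kernel of the exact functors $h_m|_{\mathcal C}$ with $m\neq n$. In particular, it is a Serre subcategory of $\mathcal C$.

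If $Z\in\mathcal D$ and $m\neq n$, then (3) gives $h_m(H_{\mathcal C}^{-n}(Z))\cong h_m(Z[-n])=0$. Hence
$$H^{-n}_{\mathcal C}(Z)\in\mathcal C_n\qquad(Z\in\mathcal D). \tag{5}$$

**Step 3. Decomposing $\mathcal C$.** Represent $X\in\mathcal C$ by a bounded complex over $\mathcal D$, and let $Z^n\in\mathcal D$ be its objects of cycles. Their inclusions form a chain map
$$f:\bigoplus_n Z^n[-n]\longrightarrow X$$
that is an epimorphism on every $H^m_{\mathcal D}$, and hence on every $h_m$. By (3) and exactness, every $h_m$ kills the cokernel of
$$H^0_{\mathcal C}(f):\bigoplus_n H^{-n}_{\mathcal C}(Z^n)\longrightarrow X .$$
By (4) this cokernel is zero. By (5), $X$ is therefore a finite sum of subobjects $X_n\in\mathcal C_n$.

The Serre subcategories $\mathcal C_n$ have pairwise zero intersection. So this sum is direct, and there are no nonzero morphisms between different $\mathcal C_n$. That is, $\mathcal C=\bigoplus_n\mathcal C_n$.

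**Step 4. Decomposing $\mathcal D$.** It follows that $\mathcal T=\bigoplus_n D^b(\mathcal C_n)$. By (5), the component of any $Z\in\mathcal D$ in $D^b(\mathcal C_n)$ has $\mathcal C$-cohomology only in degree $-n$, so it lies in $\mathcal C_n[n]$. Conversely, $\mathcal C_n[n]\subset\mathcal D$ by definition. Hence $\mathcal D=\bigoplus_n\mathcal C_n[n]$.

On $\mathcal C_n$, the functor $G$ is isomorphic to the shift $[n]:\mathcal C_n\to\mathcal C_n[n]$. So $G$ is an equivalence, and in particular is exact. It is $k$-linear and monoidal by §2, so it is a tensor equivalence. Finally, a simple $S\in\mathcal C$ lies in some $\mathcal C_n$, and then $S\cong G(S)[-n]$ with $G(S)$ simple. ∎

## 4. Proof of Theorem 3

The block decomposition of $\mathcal C$ makes $\mathcal T^{\mathrm{pr}}=D^b(\mathcal C^{\mathrm{pr}})$ a direct summand of $\mathcal T$. Call its objects *principal*, and let $\pi:\mathcal T\to\mathcal T$ be the projection onto it. The triangulated functor $\pi$ sends each object to a direct summand of that object, so it is $t$-exact for both $t$-structures. It therefore commutes with both cohomology functors and is exact on both hearts.

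In particular, if $S\in\mathcal C$ is simple and $\mathbf 1$ occurs in some $H^n_{\mathcal D}(S)$, then $\pi S\neq0$, so $S$ is principal. **It suffices to check (U) for simple objects of $\mathcal C^{\mathrm{pr}}$.**

### Case (a)

The *$\mathcal C$-factors* of $K\in\mathcal T$ are the finitely many simple objects occurring in $\bigoplus_nH^n_{\mathcal C}(K)$. Define *$\mathcal D$-factors* likewise. Any $K$ is an iterated extension of shifts of its $\mathcal C$-factors. So each $\mathcal D$-factor of $K$ is a $\mathcal D$-factor of one of its $\mathcal C$-factors, and the same holds with $\mathcal C$ and $\mathcal D$ exchanged. Applying this to the objects $\pi K$ gives:

> **(F)** A family of objects of $\mathcal T$ has finitely many principal $\mathcal C$-factors in total if and only if it has finitely many principal $\mathcal D$-factors in total.

Suppose that $\mathbf 1$ occurs in $H^n_{\mathcal D}(S)$, with $S\in\mathcal C^{\mathrm{pr}}$ simple, and take $P$ as in (a). By (2), $\mathbf 1$ occurs in $G(S^*)$. Since $G$ is monoidal, $G(S)$ is a subquotient of $G(P)$, and so $G(S^{\otimes m})$ is a subquotient of $G(P^{\otimes m})$.

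By (a) and (F), the family $(P^{\otimes m})_m$ has finitely many principal $\mathcal D$-factors. Hence so does $(S^{\otimes m})_m$. By (F) again, $(S^{\otimes m})_m$ has finitely many principal $\mathcal C$-factors.

On the other hand, $\mathbf 1$ occurs in $H_{\mathcal D}^{mn}(S^{\otimes m})$ by (1). By (E), it occurs in $H_{\mathcal D}^{mn}(S_m)$ for some composition factor $S_m$ of $S^{\otimes m}$, which is then principal. So there are only finitely many possibilities for $S_m$, and each has bounded $\mathcal D$-cohomology. Hence $mn$ stays bounded as $m\to\infty$, and $n=0$.

### Case (b)

We use the following observation twice.

**Lemma.** *Let $\mathcal A,\mathcal A'$ be the two hearts, in either order. Let $0\ne K\in\mathcal A'$, and let $a\le b$ be the lowest and highest degrees of its $\mathcal A$-cohomology. Suppose that $H_{\mathcal A}^a(K)$ has a nonzero subobject $M$, and $H^b_{\mathcal A}(K)$ has a nonzero quotient $Q$, with $M,Q\in\mathcal A\cap\mathcal A'$. Then $a=b=0$.*

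*Proof.* Truncation gives maps $M[-a]\to K$ and $K\to Q[-b]$, which are nonzero on $\mathcal A$-cohomology. There are no nonzero morphisms of negative degree between objects of $\mathcal A'$. So $b\le0\le a$. ∎

Let $K\in\mathcal D$ be nonzero and principal, with lowest and highest $\mathcal C$-cohomology in degrees $a$ and $b$. Choose a simple subobject $V$ of $H^a_{\mathcal C}(K)$ and a simple quotient $W$ of $H^b_{\mathcal C}(K)$. Both are self-dual by (b). By (1), the $\mathcal C$-cohomology of $K\otimes K\in\mathcal D$ lies in degrees $2a$ to $2b$, and
$$\mathbf 1\hookrightarrow V\otimes V\hookrightarrow H^{2a}_{\mathcal C}(K\otimes K),\qquad H^{2b}_{\mathcal C}(K\otimes K)\twoheadrightarrow W\otimes W\twoheadrightarrow\mathbf 1 .$$
The lemma, applied to $K\otimes K$ with $M=Q=\mathbf 1$, gives $a=b=0$. So every principal object of $\mathcal D$ lies in $\mathcal C$.

Now let $S\in\mathcal C^{\mathrm{pr}}$ be simple. Each $H^n_{\mathcal D}(S)$ is principal, so it lies in $\mathcal C$. The lemma with the hearts exchanged gives $H^n_{\mathcal D}(S)=0$ for $n\neq0$. This proves (U), and completes the proofs of Theorems 3 and 1. ∎

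## 5. The hypotheses are strictly weaker

Condition (a) holds whenever the principal block has finitely many simple objects, whatever the other blocks are.

Here is a category covered by Theorem 3 but not by Theorem 1. Let $\mathcal C$ be the category of finite-dimensional rational representations of $\mathrm{SL}_2\times\mathbb G_m$ in characteristic $p>0$, and let $\chi$ be the standard character of $\mathbb G_m$. The principal block is that of $\mathrm{SL}_2$, so it satisfies (b). It contains the simple module $L$ of highest weight $2p-2$ and dimension $2p-2$, since the corresponding Weyl module is a nonsplit extension of $L$ by $\mathbf 1$.

The block containing $\chi$ and $L\otimes\chi$ satisfies none of Yu's conditions:

- (i) fails because the tensor powers of $L\otimes L^*$ have unbounded highest weights.
- (ii) fails because $\chi\not\cong\chi^*$.
- (iii) fails because $\chi$ and $L\otimes\chi$ have different dimensions.

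## References

[B] S. Biglari, *A Künneth formula in tensor triangulated categories*, J. Pure Appl. Algebra 210 (2007), 645–650.

[EGNO] P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik, *Tensor Categories*, Mathematical Surveys and Monographs 205, AMS, 2015.

[Ga] P. Gabriel, *Des catégories abéliennes*, Bull. Soc. Math. France 90 (1962), 323–448.

[T] S. Tan, *Derived reconstruction of semisimple tensor and module categories*, arXiv:2609.06753.

[XZ] Y. Xu, J. Zheng, *Hopf algebras are determined by their monoidal derived categories*, arXiv:2502.16619.

[Yu] J. Yu, *Simple-shifted monoidal derived equivalences for tensor categories*, arXiv:2610.26196.
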